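\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\enc{{\mathcal E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Positive zeros of area polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The areas in a dissection of a square into $l$ triangles satisfy one of finitely many polynomials, which form the $l$th volume of the area encyclopedia of Abrams and Pommersheim. They asked whether every positive zero of such a polynomial comes from a dissection. The answer is shown to be no. In fact, any tuple of positive numbers can be completed to a zero by appending positive numbers of arbitrarily small sum. The proof fills a self-crossing trapezoid with triangles in $\cc^2$ whose areas are real and nonnegative. The positivity conjecture of Abrams and Pommersheim is also proved for all nested triangulations; the general case is not settled.
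\end{abstract}

\maketitle

\section{Introduction}

A {\it dissection} of a square is a decomposition of it into finitely many triangles with disjoint interiors. It is surprisingly hard to say which tuples $(a_1,\ldots,a_l)$ occur as the areas of the triangles. The best known restriction is the theorem of Monsky~\cite{monsky} that the areas cannot all be equal when $l$ is odd.

Abrams and Pommersheim~\cite{ap1,ap2,ap3} developed an algebraic approach to the problem. Each combinatorial triangulation $T$ of a square has an irreducible {\it area polynomial} $p_T$, which relates the areas of its triangles wherever the interior vertices are placed. Set all but $l$ of the variables of $p_T$ equal to zero and take the irreducible factors of the result. As $T$ and the chosen variables range over all possibilities, these factors form a set $\enc_l$, the $l$th volume of the {\it area encyclopedia}. It is proved in~\cite{ap3} that $\enc_l$ is finite up to scaling and renaming of variables, and that the areas in any dissection into $l$ triangles are a zero of a member of $\enc_l$. Question~1 of~\cite{ap3} asks for the converse.

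\vskip.05in
\noindent{\bf Question.} {\it If a tuple of positive real numbers is a zero of a polynomial in $\enc_l$, is it the tuple of areas of a dissection of a square?}
\vskip.05in

A positive answer would give a complete algebraic description of the possible areas. Two results of~\cite{ap3} bear on the question. First, every such tuple is realized by a drawing of some triangulation in $\cc^2$, with the remaining triangles degenerate. Second, there is a triangulation for which $(1,1,1,1)$ is realized in $\cc^2$ but not in $\rr^2$. That tuple is realized by other dissections, so the question was left open. Here we answer it negatively.

The construction concerns trapezoids, and the closest earlier work on these comes from the study of equidissections. Kasimatis and Stein~\cite{ks} and Jepsen and Monsky~\cite{jm} cut certain trapezoids with algebraic vertices into triangles of equal area. A Galois conjugate of such a dissection is a drawing in $\cc^2$ with positive areas. In those examples the ratio of the parallel sides, and each of its conjugates, has positive real part. We will need drawings for which the ratio is negative.

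The coefficients of $p_T$ are the subject of a second problem. Let $\sigma$ be the sum of the variables and let $d=\deg p_T$. The {\it positivity conjecture}~\cite[Conjecture 4]{ap2} states that the Monsky polynomials $(\sigma^d\pm p_T)/2$ have nonnegative coefficients. It is proved in~\cite[Proposition 34]{ap2} for the diagonal triangulations, a family with one member for each number of interior vertices. We extend this to a much larger class.

\subsection{Outline and summary of results}
Section~\ref{sec:defn} reviews area polynomials and introduces {\it positive loops}. These are the closed polygons in $\cc^2$ that bound a triangulated disk in which every triangle has real, nonnegative area. For a real number $\xi$, let $\Gamma_\xi$ be the trapezoid with successive vertices
$$(0,0),\qquad (1-\xi,0),\qquad (1+\xi,1),\qquad (0,1).$$
Its signed area is $1$, and it crosses itself when $|\xi|>1$. Section~\ref{sec:mesh} shows how a smooth surface can be used to prove that a loop is positive. Section~\ref{sec:surface} constructs the surface needed for the main technical result.

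\begin{prop}\label{prop:key}
For every real $\xi$, the loop $\Gamma_\xi$ is positive.
\end{prop}

In Section~\ref{sec:zeros} we deduce the following.

\begin{theorem}\label{thm:main}
Let $a_1,\ldots,a_k$ and $\epsilon$ be positive real numbers. There are positive real numbers $b_1,\ldots,b_n$ with sum $\epsilon$ such that $(a_1,\ldots,a_k,b_1,\ldots,b_n)$ is a zero of a polynomial in $\enc_{k+n}$.
\end{theorem}

\begin{corollary}\label{cor:answer}
For some $l$, a polynomial in $\enc_l$ has a positive zero that is not the tuple of areas of any dissection of a square.
\end{corollary}

\noindent{\bf Note.} The number $n$ is determined by a sufficiently fine mesh. We do not estimate it, and we do not find the least $l$ for which Corollary~\ref{cor:answer} holds.
\vskip.05in

Section~\ref{sec:pos} turns to the positivity conjecture. Suppose that a corner of $T$ lies in exactly two triangles, whose common edge ends at an interior vertex. Removing these triangles leaves a smaller triangulation, in which that vertex is a corner. We call $T$ {\it nested} if it can be reduced to two triangles by repeating this operation. The diagonal triangulations are obtained by always removing the corner in the same position.

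\begin{theorem}\label{thm:nested}
The positivity conjecture holds for every nested triangulation, and for every triangulation obtained from a nested one by triangulating the insides of its triangles in any way.
\end{theorem}

We do not prove the conjecture for all triangulations.

\subsection{Example} The following case shows how Proposition~\ref{prop:key} is used.

\begin{example}
Consider the rectangle $[0,3]\times[0,1]$. The triangle with vertices $(-1,0)$, $(3,0)$, $(3,1)$ has area $2$, which is two thirds of the area of the rectangle. No triangle this large fits inside the rectangle. The difference of the two boundaries is the loop $\Gamma_2$, which has lobes of signed areas $9/8$ and $-1/8$.

In $\rr^2$ this loop cannot be filled by triangles of nonnegative area, since it has winding number $-1$ about the points of the small lobe. By Proposition~\ref{prop:key} it can be filled in $\cc^2$. The resulting areas form a zero of a polynomial in the encyclopedia, and one of them is twice the sum of the others.
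\end{example}

\section{Area polynomials and positive loops}\label{sec:defn}

\subsection{The area encyclopedia}
Use coordinates $(z,w)$ on $\cc^2$, and let $\omega=dz\wedge dw$. The area of an ordered triangle is the complex number
$$[P,Q,R]=\tfrac12\det(Q-P,R-P).$$
Three points are {\it collinear} if they lie on a complex line, that is, if this area is zero.

As in~\cite{ap3}, a {\it triangulation} is an oriented simplicial complex $T$ that is homeomorphic to a disk and has exactly four boundary vertices, its {\it corners}. A {\it drawing} of $T$ is a map from its vertices to $\cc^2$ that sends the corners, in order, to the vertices of a parallelogram. We use two published facts.

\begin{enumerate}
\item The area vectors of the drawings of $T$ are Zariski dense in an irreducible hypersurface~\cite{ap1}. Its equation, normalized to have relatively prime integer coefficients, is $\pm p_T$.\vskip.05in
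\item The polynomial $p_T$ is homogeneous, and $p_T\equiv\sigma^d \pmod 2$, where $d$ is its degree~\cite{ap2}.
\end{enumerate}

\begin{lemma}\label{lem:enc}
If a drawing of a triangulation has exactly $l\ge1$ triangles of nonzero area, then these areas form a zero of a polynomial in $\enc_l$.
\end{lemma}

\begin{proof}
Set the other variables of $p_T$ equal to zero. By (2), the result contains the $d$th power of each remaining variable, so it is a nonzero polynomial. It vanishes at the given areas, and hence so does one of its irreducible factors.
\end{proof}

\subsection{Positive loops}
A {\it loop} is a cyclic sequence of at least three points of $\cc^2$, not necessarily distinct. Its {\it area} is the integral of $z\,dw$ along the straight segments joining consecutive points. For a triangle this agrees with the definition above.

A {\it filling} of a loop is an oriented simplicial disk, together with a map from its vertices to $\cc^2$ that sends the boundary cycle to the loop. The areas of the triangles in a filling add up to the area of the loop. The filling is {\it positive} if all these areas are real and nonnegative, and a loop is {\it positive} if it has a positive filling. Complex affine maps with positive real determinant preserve positivity.

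\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Suppose that a graph with no loops or multiple edges divides a disk into faces bounded by simple cycles, and that its vertices are mapped to $\cc^2$. If the loop of every face is positive, then so is the boundary loop.\vskip.05in
\item Suppose that a positive loop has at least four vertices, one of which is collinear with its two neighbors. Then the loop obtained by deleting that vertex is positive.
\end{enumerate}
In both cases the new filling consists of the given fillings and some triangles of area zero.
\end{lemma}

\begin{proof}
Given a filling, attach a triangulated collar, and map each new boundary vertex to the same point as the corresponding old one. Every triangle in the collar has area zero. In the enlarged filling no interior edge joins two boundary vertices, and no triangle has all its vertices on the boundary.

For (1), glue such fillings into the faces. The result is a simplicial disk. For (2), take such a filling and attach a triangle along the two boundary edges at the given vertex. This triangle has area zero, and its third edge was not already present.
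\end{proof}

\section{Perturbations and smooth surfaces}\label{sec:mesh}

\subsection{Perturbing a real polygon}
Let $\Pi$ be a simple polygon in $\rr^2$, oriented counterclockwise. Vertices with straight angles are allowed. We call $\Pi$ {\it stable} if every loop in $\cc^2$ that has real area, and whose vertices are sufficiently close to the corresponding vertices of $\Pi$,  is positive.

\begin{lemma}\label{lem:quad}
Every strictly convex quadrilateral is stable.
\end{lemma}

\begin{proof}
Let $V_1,V_2,V_3,V_4$ be a nearby loop with real area $A$, so that $A>0$. Read indices modulo $4$. The corner areas $c_i=[V_{i-1},V_i,V_{i+1}]$ are close to positive real numbers. For $X\in\cc^2$, the numbers $A_i=[V_i,V_{i+1},X]$ satisfy
\begin{equation}\label{eq:quad}
\sum_{i=1}^4A_i=A\qquad\text{and}\qquad\sum_{i=1}^4\frac{(-1)^iA_i}{c_ic_{i+1}}=0.
\end{equation}
To see the second equation, note that its left side is an affine function of $X$. At $X=V_1$ we have $(A_1,A_2,A_3,A_4)=(0,c_2,c_4,0)$, so this function vanishes there. By symmetry it vanishes at all four vertices, and thus everywhere.

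The affine map $X\mapsto(A_1,\ldots,A_4)$ is injective, and the two equations in \eqref{eq:quad} are independent. Hence every solution of \eqref{eq:quad} comes from some $X$. It remains to find a positive solution.

Let $\alpha_i$ be the argument of $c_ic_{i+1}$, chosen near zero. Then $\alpha_1+\alpha_3=\alpha_2+\alpha_4$; call this number $2\alpha$. For $r>0$, set
$$A_i=\frac{r\,|c_ic_{i+1}|}{\cos(\alpha_i-\alpha)}>0.$$
Then
$$\frac{A_1}{c_1c_2}+\frac{A_3}{c_3c_4}=2re^{-i\alpha}=\frac{A_2}{c_2c_3}+\frac{A_4}{c_4c_1},$$
so the second equation holds. A suitable choice of $r$ gives the first.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $V$ be a vertex of $\Pi$, and let $X_0$ be an interior point of a side $EF$ whose line does not contain $V$. If the segment $VX_0$ cuts $\Pi$ into two stable polygons, then $\Pi$ is stable.
\end{lemma}

\begin{proof}
Take a nearby loop with real area, and let $V',E',F'$ be the corresponding vertices. Cut it along the segment from $V'$ to $X=E'+\mu(F'-E')$, where $\mu\in\cc$. The area of the first piece is an affine function of $\mu$ with slope $\pm[V',E',F']$, which is bounded away from zero. Thus we can choose $X$ near $X_0$ so that this area equals that of the first piece of $\Pi$. Both pieces then have real area and are close to stable polygons, so both are positive. Glue them and delete $X$, using Lemma~\ref{lem:glue}.
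\end{proof}

Let $\Omega$ be the unit square, viewed as an octagon whose vertices are its corners and the midpoints of its sides.

\begin{corollary}\label{cor:oct}
The octagon $\Omega$ is stable.
\end{corollary}

\begin{proof}
Cut from $(\frac12,0)$ to $(\frac14,1)$, and then from $(\frac12,1)$ to $(\frac34,0)$. This leaves a parallelogram and two pentagons. Cut the pentagons horizontally, starting from their vertices $(0,\frac12)$ and $(1,\frac12)$. All five pieces are now strictly convex quadrilaterals, and each cut is of the kind allowed in Lemma~\ref{lem:cut}.
\end{proof}

\subsection{From a smooth surface to a filling}
A surface on which $\omega$ is real and positive is Lagrangian for $\im\omega$ and symplectic for $\re\omega$. After a change of complex structure it is a positive Lagrangian in the sense of~\cite{solomon}. Polyhedral approximation of isotropic tori by a quadrilateral mesh, with an apex added in each cell, appears in the work of Jauberteau, Rollin and Tapie~\cite{jrt}. The next lemma is in the same spirit, but it does not use their results.

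\begin{lemma}\label{lem:mesh}
Let $\phi\colon[0,1]^2\to\cc^2$ be a smooth map that sends each side of the square into a complex line. Suppose that $\phi^*\omega=\rho\,dx_1\wedge dx_2$, where $\rho$ is real and positive on the closed square. Then the loop
$$\phi(0,0),\quad\phi(1,0),\quad\phi(1,1),\quad\phi(0,1)$$
is positive.
\end{lemma}

\begin{proof}
Divide the square into cells of side $h$, where $1/h$ is a large integer. All the estimates below are uniform, by compactness.

Let $e$ be an edge of the grid, with endpoints mapping to $P$ and $Q$. Let $s_e$ be the integral of $z\,dw$ along $\phi(e)$ minus its integral along the chord $PQ$. The curve and the chord have length $O(h)$ and their parametrizations differ by $O(h^2)$. Stokes' theorem gives $s_e=O(h^3)$.

Let $\mathbf n$ be the partial derivative of $\phi$ in the direction perpendicular to $e$, taken at an endpoint of $e$. Then $\det(\mathbf n,Q-P)=\pm h\rho+O(h^2)$. Hence there is a number $\mu_e=O(h^2)$ for which the point
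$$M_e=\tfrac12(P+Q)+\mu_e\mathbf n$$
satisfies $[P,M_e,Q]=s_e$. The broken line $PM_eQ$ and the curve $\phi(e)$ now have the same integral of $z\,dw$. If $e$ is on the boundary, then $\phi(e)$ lies in a complex line, so $s_e=0$ and $M_e$ lies in that line.

Each cell thus determines a loop with eight vertices. By Stokes' theorem its area is the integral of $\rho$ over the cell, which is real. Let $p$ be the lower left corner of the cell, and consider the complex affine map
$$(z,w)\longmapsto\phi(p)+hz\,\partial_1\phi(p)+hw\,\partial_2\phi(p).$$
Its determinant is $h^2\rho(p)>0$, and its inverse carries our loop to within $O(h)$ of $\Omega$. By Corollary~\ref{cor:oct}, all of these loops are positive when $h$ is small.

Glue them together by Lemma~\ref{lem:glue}. The vertices along each side of the square lie in one complex line, so all boundary vertices except the four corners can be deleted.
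\end{proof}

\section{A positive surface bounded by a trapezoid}\label{sec:surface}

The surface will be described by a holomorphic function $w$ and a real generating function $\Phi$. Its area density will be $\Delta\Phi$. The obvious choice of $\Phi$ has the correct boundary values, but its Laplacian changes sign. We choose $w$ so that this Laplacian, which has total mass one, is concentrated near a point. We then replace it by a positive density without changing the boundary values. This last step is a form of balayage, as in the theory of quadrature domains~\cite{sakai}; here it is done by explicit formulas.

\vskip.05in
\noindent{\bf Proposition~\ref{prop:key}.} {\it For every real $\xi$, the loop $\Gamma_\xi$ is positive.}

\begin{proof}
Let
$$g(w)=1+\xi(2w-1)\qquad\text{and}\qquad G(w)=w+\xi(w^2-w).$$
Then $G'=g$, $G(0)=0$ and $G(1)=1$. The sides of $\Gamma_\xi$ lie, in order, on the lines $w=0$, $z=g(w)$, $w=1$ and $z=0$. We construct a map to which Lemma~\ref{lem:mesh} applies.

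\vskip.05in
\noindent{\bf Step 1: The domain.}
Let $t_0=3\pi/4$, and let $\Sigma$ be the strip of points $\zeta=s+it$ with $|t|\le t_0$. Write $\Delta=\partial_s^2+\partial_t^2$, and set
$$x=\tanh(s/2),\qquad y=1-x^2.$$
Thus $y$ is comparable to $e^{-|s|}$. The coordinates $(t,x)$ compactify $\Sigma$ to the rectangle $\overline\Sigma=[-t_0,t_0]\times[-1,1]$.

Let $\mathcal S$ be the space of functions $yf$, where $f$ is smooth on $\overline\Sigma$. Equivalently, these are the smooth functions on $\overline\Sigma$ that vanish along $x=\pm1$. Since $\partial_s=\frac y2\partial_x$, the space $\mathcal S$ is closed under $\partial_s$ and $\partial_t$.

\vskip.05in
\noindent{\bf Step 2: A positive background density.}
We construct a smooth real function $F_0$ on $\Sigma\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] The function $F_0+\frac1{2\pi}\log|\zeta|$ extends smoothly across $0$. For large $|s|$, the function $F_0$ agrees with an element of $\mathcal S$.\vskip.05in
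\item[(b)] The function $F_0$ and its first derivatives vanish along $t=\pm t_0$.\vskip.05in
\item[(c)] For some constant $c_0>0$, we have $\Delta F_0\ge c_0y$.
\end{enumerate}
Begin with
$$F=\frac1{2\pi}\Big(\log\cosh\frac{2s}3-\log\Big|\sinh\frac{2\zeta}3\Big|\Big)
=-\frac1{4\pi}\log\Big(1-\frac{\cos^2(2t/3)}{\cosh^2(2s/3)}\Big).$$
The first formula shows that $F$ has the singularity required in (a), and that away from $0$
$$\Delta F=\frac2{9\pi}\sech^2\frac{2s}3>0.$$
The second shows that $F$ satisfies (b), and that $F$ and its first two derivatives are $O(e^{-4|s|/3})$ for large $|s|$.

Next let $j(t)=1+\cos(4t/3)$ and $B=yj(t)\in\mathcal S$. This function also satisfies (b). We have $y_{ss}=y(1-\frac32y)$, $j''+j\ge\frac29$ and $0\le j\le2$. Hence
$$\Delta B\ge y\big(\tfrac29-3y\big),$$
and in particular $\Delta B\ge y/9$ where $y\le1/27$.

Choose $\beta>0$ so small that $\Delta F+\beta\Delta B$ has a positive lower bound on the bounded set where $y\ge1/27$. Let $\kappa(s)$ be a cutoff function that equals $1$ for $|s|\le s_0$ and $0$ for $|s|\ge s_0+1$, with derivatives bounded independently of $s_0$. Set
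$$F_0=\kappa F+\beta B.$$
Where $s_0\le|s|\le s_0+1$, we have $\Delta(\kappa F)=O(e^{-4s_0/3})$. For large $s_0$ this is smaller in absolute value than $\beta y/18$. With such an $s_0$, properties (a), (b) and (c) hold.

\vskip.05in
\noindent{\bf Step 3: The function $w$.}
Let $\tau=\tanh(\zeta/2)$. With $a=\tan(t/2)$, we have
\begin{equation}\label{eq:tau}
\tau=\frac{x+ia}{1+iax}=x+\frac{y(a^2x+ia)}{1+a^2x^2},\qquad 1-\tau^2=\frac{y(1+a^2)}{(1+iax)^2}.
\end{equation}
Thus $\tau$ is smooth on $\overline\Sigma$ and equals $\pm1$ along $x=\pm1$.

Let $M\ge16$ be a parameter and let $\delta=M^{-1/2}$. Below, $C$ denotes constants that may depend on $\xi$ but not on $M$. Define
$$w=\gamma\int_{-1}^{\tau}e^{-Mu^2}du,\qquad\text{where}\quad\gamma=\Big(\int_{-1}^1e^{-Mu^2}du\Big)^{-1}\le C\delta^{-1}.$$
This function is holomorphic in $\zeta$ and smooth on $\overline\Sigma$. It equals $0$ along $x=-1$ and $1$ along $x=1$. By \eqref{eq:tau}, its derivative
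$$w'=\tfrac12\gamma\,e^{-M\tau^2}(1-\tau^2)$$
is $y$ times a smooth, nowhere vanishing function on $\overline\Sigma$.

Let $\Psi=G(w)$. This equals $0$ along $x=-1$ and $1$ along $x=1$, so $\im\Psi\in\mathcal S$.

For $|t|\le\delta$, formula \eqref{eq:tau} gives $|\re\tau|\ge|x|$ and $|\im\tau|\le\delta$. Therefore $\re\tau^2\ge x^2-\delta^2$, and
$$|w'|\le C\delta^{-1}ye^{-Mx^2}.$$
Along $t=0$ we have $0\le w\le1$, and $\Psi$ is real. Integrating in $t$ shows first that $|w|\le C$, and then that
\begin{equation}\label{eq:psi}
|\Psi'|\le C\delta^{-1}ye^{-Mx^2},\qquad|\im\Psi|\le Cye^{-Mx^2}\qquad\text{for }|t|\le\delta.
\end{equation}
No estimate is needed outside this thin strip.

\vskip.05in
\noindent{\bf Step 4: The generating function.}
Fix a smooth function $\chi_0$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $\chi(t)=\chi_0(t/\delta)$. Since $\im\Psi$ is harmonic, the function
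$$\nu=\Delta(\chi\im\Psi)=\chi''\im\Psi+2\chi'\re\Psi'$$
is supported where $0\le t\le\delta$. By \eqref{eq:psi},
\begin{equation}\label{eq:nu}
|\nu|\le CMye^{-Mx^2}.
\end{equation}
As $y\,ds=2\,dx$, it follows that $\int|\nu|\,ds\,dt\le C$. It also follows that the integral of $|\nu|$ outside any fixed neighborhood of $0$ tends to zero as $M\to\infty$. The divergence theorem gives
$$\int_\Sigma\nu\,ds\,dt=\int_{-\infty}^\infty\re\Psi'(s+i\delta)\,ds=G(1)-G(0)=1.$$

Fix a cutoff function $\theta(s)$ that equals $1$ for $|s|\le1/8$ and $0$ for $|s|\ge1/4$. Then $\theta\nu$ is supported in the disk $|\zeta|\le2/5$. Let $N$ be its convolution with $\frac1{2\pi}\log|\zeta|$, so that $N$ is smooth and $\Delta N=\theta\nu$. By the properties of $\nu$ just established, $N$ converges to $\frac1{2\pi}\log|\zeta|$ in $C^2$ on the annulus $\frac12\le|\zeta|\le1$ as $M\to\infty$.

Fix a cutoff function $\eta$ that equals $1$ for $|\zeta|\le\frac12$ and $0$ for $|\zeta|\ge1$. Define
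$$\Phi=\chi\im\Psi+F_0+\eta\Big(\frac1{2\pi}\log|\zeta|-N\Big).$$
By (a), the singularities at $0$ cancel and $\Phi\in\mathcal S$. Away from $0$,
$$\Delta\Phi=\Delta F_0+(1-\theta)\nu+E,$$
where $E$ is supported in the annulus and tends to zero uniformly. By \eqref{eq:nu},
$$|(1-\theta)\nu|\le CMe^{-M\tanh^2(1/16)}\,y.$$
The function $F_0$ does not depend on $M$. Using (c), we can therefore fix $M$ so large that
\begin{equation}\label{eq:sub}
\Delta\Phi\ge\tfrac12c_0y.
\end{equation}
By continuity this holds at $0$ as well.

\vskip.05in
\noindent{\bf Step 5: The surface.}
Set
$$z=\frac{\Phi_t+i\Phi_s}{w'}.$$
The numerator lies in $\mathcal S$, and the denominator is $y$ times a nowhere vanishing smooth function. Thus $\phi=(z,w)$ is a smooth map from $\overline\Sigma$ to $\cc^2$. The operator $\partial_t-i\partial_s$ annihilates holomorphic functions, so
$$\phi^*\omega=w'(z_t-iz_s)\,dt\wedge ds=(\partial_t-i\partial_s)(\Phi_t+i\Phi_s)\,dt\wedge ds=\frac{2\Delta\Phi}{y}\,dt\wedge dx.$$
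By \eqref{eq:sub}, this density is real and positive on all of $\overline\Sigma$.

We have $w=0$ along $x=-1$ and $w=1$ along $x=1$. Along $t=-t_0$ the first derivatives of $\Phi$ vanish by (b), so $z=0$. Along $t=t_0$ they agree with those of $\im\Psi$. There
$$\Phi_t+i\Phi_s=\Psi'=g(w)w',$$
so $z=g(w)$. The sides of $\overline\Sigma$ therefore map into the four required lines, and its corners, taken counterclockwise, map to the vertices of $\Gamma_\xi$. Rescale $\overline\Sigma$ to the unit square and apply Lemma~\ref{lem:mesh}.
\end{proof}

\section{Zeros that do not come from dissections}\label{sec:zeros}

\noindent{\bf Theorem~\ref{thm:main}.} {\it Let $a_1,\ldots,a_k$ and $\epsilon$ be positive real numbers. There are positive real numbers $b_1,\ldots,b_n$ with sum $\epsilon$ such that $(a_1,\ldots,a_k,b_1,\ldots,b_n)$ is a zero of a polynomial in $\enc_{k+n}$.}

\begin{proof}
The polynomials are homogeneous, so we may assume that $\epsilon=1$. Let $\xi=a_1+\cdots+a_k$, and consider the rectangle with corners
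$$P=(0,0),\qquad Q=(1+\xi,0),\qquad R=(1+\xi,1),\qquad S=(0,1).$$
For $0\le j\le k$, let
$$V_j=\big(1-\xi+2(a_1+\cdots+a_j),\,0\big).$$
Then $V_k=Q$ and $[V_{j-1},V_j,R]=a_j$. The loop $P,V_0,R,S$ is $\Gamma_\xi$. By Proposition~\ref{prop:key} it has a positive filling. Let $b_1,\ldots,b_n$ be the nonzero areas in that filling; their sum is $1$.

Attach the $k$ triangles $V_{j-1}V_jR$, using Lemma~\ref{lem:glue}. This gives a filling of the loop $P,V_0,\ldots,V_k,R,S$. The points $P,V_0,\ldots,V_k$ are collinear, so we can delete $V_0,\ldots,V_{k-1}$ from the loop. We obtain a drawing of a triangulation with corners $P,Q,R,S$, whose nonzero areas are exactly the $a_j$ and the $b_j$. Now apply Lemma~\ref{lem:enc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
The signed area of a triangle is affine in each vertex. Its maximum over triangles in a square is thus attained with all three vertices at corners, and it is half the area of the square. Hence no area in a dissection exceeds the sum of the others. Theorem~\ref{thm:main}, with $k=1$ and $a_1>\epsilon$, gives a positive zero that violates this inequality.
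\end{proof}

\section{The positivity conjecture}\label{sec:pos}

For polynomials $f$ and $h$ in the area variables, write $f\preceq h$ if the absolute value of each coefficient of $f$ is at most the corresponding coefficient of $h$. This relation is preserved by sums and products. The positivity conjecture says that $p_T\preceq\sigma^d$.

\vskip.05in
\noindent{\bf Theorem~\ref{thm:nested}.} {\it The positivity conjecture holds for every nested triangulation, and for every triangulation obtained from a nested one by triangulating the insides of its triangles in any way.}

\begin{proof}
If $T$ has two triangles, then $p_T$ is the difference of the two variables. Otherwise, we remove corners one at a time and keep track of the shape of the remaining quadrilateral.

\vskip.05in
\noindent{\bf Step 1: Removing a corner.}
Suppose that the current quadrilateral is drawn with vertices $V_1,\ldots,V_4$ and corner areas $c_i=[V_{i-1},V_i,V_{i+1}]$. Let $m$ be the sum of the areas already removed, and let $r=\sigma-m$. Then $c_1+c_3=c_2+c_4=r$. Set $u=c_1-c_3$ and $v=c_2-c_4$.

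A cyclic relabeling only interchanges $u$ and $v$ and changes signs, so we may assume that $V_1$ is the next corner to be removed. Let $V_1'$ be the vertex replacing it, and let $\alpha=[V_1,V_2,V_1']$ and $\beta=[V_4,V_1,V_1']$. If $c_1\ne0$, then
$$V_1'=V_1+\frac\alpha{c_1}(V_4-V_1)+\frac\beta{c_1}(V_2-V_1).$$
The new corner areas are
$$c_1'=c_1-\alpha-\beta,\qquad c_2'=\frac{c_1'c_2+\alpha c_3}{c_1},\qquad c_3'=c_3,\qquad c_4'=\frac{c_1'c_4+\beta c_3}{c_1}.$$
Writing $s=\alpha+\beta$ and $e=\alpha-\beta$, we obtain
\begin{equation}\label{eq:rec}
u'=u-s,\qquad v'=\frac{c_1'v+ec_3}{c_1}.
\end{equation}

\vskip.05in
\noindent{\bf Step 2: The inductive statement.}
We claim that after each removal we can write $u=N_u/D_u$ and $v=N_v/D_v$ for generic drawings, where the numerators and denominators are integer polynomials in $\sigma$ and the removed variables. Moreover, there are integers $a,b\ge0$ for which the following hold.
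\begin{enumerate}
\item[(i)] $D_u\preceq\sigma^a$, $N_u\preceq m\sigma^a$, $D_v\preceq\sigma^b$ and $N_v\preceq m\sigma^b$.\vskip.05in
\item[(ii)] When the removed variables are set equal to zero, $D_u$ becomes $\sigma^a$ and $D_v$ becomes $\sigma^b$.\vskip.05in
\item[(iii)] Both fractions are in lowest terms over $\qq$, and $r$ does not divide both $N_u$ and $N_v$.
\end{enumerate}
For the original parallelogram, $c_i=\sigma/2$. After the first removal, \eqref{eq:rec} gives $u=-s$ and $v=e$, so the claim holds with $a=b=0$.

For a later removal, set
$$H_1=rD_u+N_u=2c_1D_u,\qquad H_3=rD_u-N_u=2c_3D_u.$$
By (i), $H_1,H_3\preceq\sigma^{a+1}$. By (i) and (ii), both become $\sigma^{a+1}$ when the removed variables vanish. This situation occurs in a drawing of the unit square, by placing each new corner on the corner it replaces. Thus $H_1$ is nonzero for generic drawings.

In accordance with \eqref{eq:rec}, define
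$$N_u'=N_u-sD_u,\qquad D_u'=D_u,\qquad N_v'=(H_1-2sD_u)N_v+eH_3D_v,\qquad D_v'=H_1D_v.$$
Let $m'=m+s$ and $r'=r-s$. Then $N_u'\preceq m'\sigma^a$, and so
$$H_1-2sD_u=r'D_u+N_u'\preceq\sigma^{a+1}.$$
Since $e\preceq s$, it follows that $N_v'\preceq m'\sigma^{a+b+1}$. Hence (i) and (ii) hold with $(a,b)$ replaced by $(a,a+b+1)$.

\vskip.05in
\noindent{\bf Step 3: No cancellation.}
We verify (iii). The fraction $N_u'/D_u'$ is clearly in lowest terms. The linear forms $s$ and $e$ are independent of $\sigma$ and the previously removed variables, and $D_v'$ involves neither of them. An irreducible common factor $f$ of $N_v'$ and $D_v'$ must therefore divide each of
$$H_1N_v,\qquad D_uN_v,\qquad H_3D_v.$$
If $f$ does not divide $N_v$, then it divides $H_1$ and $D_u$, and hence also $N_u$. This is impossible. So $f$ divides $N_v$, and it does not divide $D_v$. It then divides both $H_1$ and $H_3$, and hence both $N_u$ and $rD_u$. This makes $f$ a scalar multiple of $r$, contrary to (iii).

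Finally, $r'=r-s$ divides $N_u'=N_u-sD_u$ only if $N_u=rD_u$. This does not happen, because $H_3\ne0$. The claim is proved.

\vskip.05in
\noindent{\bf Step 4: The area polynomial.}
At the end two triangles remain, with areas $X$ and $Y$. After relabeling, $u=X-Y$. Thus
$$p=N_u-(X-Y)D_u$$
vanishes for generic drawings, and so for all drawings. The removed variables, together with $\sigma$ and $X-Y$, form a system of linear coordinates. In these coordinates $p$ has degree one in $X-Y$, with relatively prime coefficients, so it is irreducible. The coefficient of $X^{a+1}$ in $p$ is $-1$. Hence $p=\pm p_T$, and (i) gives
$$p_T\preceq(m+X+Y)\sigma^a=\sigma^{a+1}.$$

Now suppose that the inside of a triangle is triangulated further. Replace its variable by the sum of the new variables. The resulting polynomial is irreducible, has relatively prime coefficients, and vanishes on all drawings, so it is the new area polynomial. This substitution preserves the relation $p_T\preceq\sigma^d$.
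\end{proof}

\begin{example}
The proof also computes degrees. The pair $(a+1,b+1)$ equals $(1,1)$ after the first removal, and each later removal replaces one entry by the sum of the two. For the diagonal triangulation with $k$ interior vertices, this gives degree $k$. If the removals alternate between the two pairs of opposite corners, the entries run through the Fibonacci numbers. Thus Theorem~\ref{thm:nested} covers polynomials whose degrees grow exponentially with the number of vertices.
\end{example}

\noindent{\bf Note.} One might try to prove the full conjecture by writing $p_T=\pm\det(\sum A_iU_i)$, where the $A_i$ are the area variables and the $U_i$ are unitary matrices. Expanding by rows would then give $p_T\preceq\sigma^d$. Theorem~\ref{thm:main} rules this out, since such a determinant cannot vanish when one $|A_i|$ exceeds the sum of the others.

\end{document}
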